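# Facet formation, non-uniqueness and the continuum limit for the attachment–detachment-limited step-flow equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Liu and Lu constructed global, almost everywhere positive weak solutions of $u_t=-u^2(u^3)_{xxxx}$ on the circle. We prove that smooth positive solutions can reach zero in finite time. The measure $dx/u$ can then lose an arbitrarily large fraction of its mass to Dirac masses, which represent facets. Weak solutions are unique exactly when no zero occurs. Nevertheless one canonical solution is always selected. It is the limit of the Gao–Liu–Lu regularization, and the discrete model with $N$ steps converges to it globally in time at rate $1/N$. For this solution we also prove a $W^{2,\infty}$ estimate for $u^3$, dimension bounds for the zero set, smoothness after an explicit time, and exponential convergence to an explicit constant.

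## 1. Introduction

We study

$$u_t=-u^2(u^3)_{xxxx},\qquad x\in\mathbb T=\mathbb R/\mathbb Z.\tag{1}$$

Here $u$ is the slope of a monotone crystal surface as a function of its height $x$, so $dx/u$ is horizontal length. Positive solutions satisfy $(1/u)_t=(u^3)_{xxxx}$ and conserve $\int dx/u$.

Primes on functions of $x$ denote $x$-derivatives, and $\|\cdot\|$ is the norm of $L^2(\mathbb T)$. Throughout,

$$w=u^3,\quad z=w'',\quad F=\tfrac12\|u\|^2,\quad E=\tfrac16\|z\|^2,\quad D=\int_{\{w>0\}}w^{4/3}(w'''')^2\,dx .$$

Following [6], a function $u\ge0$ is a *global weak solution* if, for every $T>0$:

- $w\in L^\infty(0,T;H^2)\cap C([0,T];H^1)$ and $u_t\in L^2((0,T)\times\mathbb T)$;
- $u_t=-u^2w''''$ on the open set $\{u>0\}$, and $u_t=0$ a.e. elsewhere;
- $E(T)+\int_0^TD\,dt\le E(0)$ and $F(T)+6\int_0^TE\,dt\le F(0)$.

### Previous results

The main theorem of Gao, Liu and Lu [6] assumes

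$$u_0\ge0,\qquad u_0^3\in H^2(\mathbb T),\qquad L:=\int dx/u_0<\infty.\tag{H}$$

It gives a weak solution that is positive for a.e. $(t,x)$, as a subsequential limit of a regularization. They also show that this solution tends to an unidentified constant, with $E(t)=O(1/t)$. They leave open uniqueness, conservation of $\int dx/u$, the value of the constant, and global convergence of the discrete step model studied in [1].

Liu and Xu [9] obtained existence results in higher dimensions. Gao, Liu, X. Y. Lu and Xu [7] wrote (1) as a convex gradient flow and constructed global solutions in which $1/u$ is replaced by a measure. They allow a singular part, but do not decide whether one can arise from regular data. Global existence with exponential decay is known near constants [8]. Global positivity is known for the modified equation $u_t=-u^2(u^3+u)_{xxxx}$ [5].

In terms of $w$, (1) reads $w_t=-3w^nw_{xxxx}$ with $n=4/3$. Bertozzi's numerical and formal study [2] of this family suggests finite-time singularities for $n<3/2$. The recent preprint [10] concerns rupture for a different equation, the thin-film equation with $0<n<1$. I know of no earlier proof of touchdown for (1).

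### Results

Let $\mathcal M_L$ be the set of nonnegative measures on $\mathbb T$ of mass $L>0$, with the weak-* topology. Call $\mu\in\mathcal M_L$ *admissible* if

$$\mu=\frac{dx}{u}+\sigma,\qquad u\ge0,\quad u^3\in H^2(\mathbb T),\quad \sigma\ge0\text{ is carried by }\{u=0\}.$$

Then $u>0$ a.e., and $\mu$ determines both the *slope* $u$ and $\sigma$. An atom of $\sigma$ is a facet, that is, a horizontal piece of the surface.

A *canonical solution* is a continuous curve $\mu:[0,\infty)\to\mathcal M_L$, admissible for a.e. $t$, such that $u^3\in L^2_{\rm loc}((0,\infty);H^2)$ and $\partial_t\mu=(u^3)''''$ in distributions.

Every $\mu_0\in\mathcal M_L$ has exactly one canonical solution, and it is admissible for all $t>0$. This is essentially the flow of [7], and Section 2 derives it in the form we need. Under (H) we take $\mu_0=dx/u_0$. The new results are the following.

**Theorem A (regularity and asymptotics).** Let $\mu_0\in\mathcal M_L$, and let $u$ be the slope of the canonical solution.

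1. If $\mu_0$ is admissible, in particular under (H), then $u$ is a global weak solution.
2. For $s>0$, and also for $s=0$ if $\mu_0$ is admissible,
$$\int_s^\infty\|(u^3)''\|_{L^\infty}^{10/3}\,dt\le 32^{10/3}E(s).$$
3. The set $\{u(t)=0\}$ has zero $3/7$-dimensional Hausdorff measure for every $t>0$. It has zero $3/11$-dimensional measure for a.e. $t$.
4. For $t>L^4/360$, $u$ is smooth and strictly positive. There is an absolute constant $C$ such that
$$\|u^3(t)-L^{-3}\|_{H^2}\le CL^{-3}e^{-48\pi^4t/L^4}\qquad(t\ge L^4).$$

The exponent in part 4 is that of the linearized equation.

**Theorem B (facets form).** There is an absolute constant $\kappa>0$ with the following property. Let

$$\bar\mu_0=\sum_{j=1}^Km_j\delta_{j/K}\in\mathcal M_L,\qquad m_j>0,\qquad T_*=\tfrac14\big(\min_jm_j/\kappa\big)^4 .$$

For each $\eta>0$ there is a neighbourhood $\mathcal U$ of $\bar\mu_0$ in $\mathcal M_L$ such that every canonical solution starting in $\mathcal U$ behaves as follows. For all $t\in(0,T_*)$ outside a set of measure less than $\eta$, the function $u(t)$ has exactly $K$ zeros $x_1,\dots,x_K$, and

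$$\sigma(t)=\sum_js_j\delta_{x_j},\qquad s_j>0,\qquad |x_j-j/K|+\big|s_j-m_j+\kappa(4t)^{1/4}\big|<\eta .$$

Every such neighbourhood contains smooth positive densities.

**Corollary.** Let $0<\eta<1$.

1. For an open dense set of $\mu_0\in\mathcal M_L$, we have $\int dx/u(t)<\eta L$ on a set of times of positive measure.
2. The same conclusion holds for $u_0=1-a\cos2\pi x$ whenever $a<1$ is close enough to $1$. In particular, the classical solution with this datum reaches zero in finite time.

**Theorem C (when weak solutions are unique).** Assume (H). The global weak solution is unique if and only if the canonical slope has no zero in $[0,\infty)\times\mathbb T$. If it has a zero, then for every $c\in(0,1/L]$ there is a global weak solution with datum $u_0$ that converges uniformly to $c$.

The last theorem concerns two approximations. The regularization used in [6] is

$$\partial_tu_\varepsilon=-\frac{u_\varepsilon^4}{\varepsilon+u_\varepsilon^2}(u_\varepsilon^3)'''',\qquad u_\varepsilon(0)=u_0+\varepsilon^{1/3}.\tag{2}$$

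For the step model, let $h=1/N$ and let $\Delta_h$ be the centred second difference quotient. Let $\beta$ be the centred cubic B-spline, and let $\beta_i$ be the 1-periodization of $\beta(Nx-i)$. The step model, with locally averaged initial terrace widths, is

$$\dot u_i=-u_i^2\,(\Delta_h^2u^3)_i,\qquad \frac1{u_i(0)}=N\int\frac{\beta_i}{u_0}\,dx,\qquad i\in\mathbb Z/N\mathbb Z.\tag{3}$$

Put $u^N(t,x)=u_i(t)$ for $|x-ih|<h/2$.

**Theorem D (selection).** Assume (H), and let $u$ be the canonical slope.

1. The positive solutions of (2) converge to $u$ in $L^2((0,T)\times\mathbb T)$ for every $T$, without passing to a subsequence.
2. $\|u^N-u\|_{L^2((0,\infty)\times\mathbb T)}\le C(u_0)/N$.

Thus the solution constructed in [6] is the canonical one. It can violate conservation of $\int dx/u$, even for analytic positive data. It recovers the lost mass after time $L^4/360$, and its limit is $1/L$.

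## 2. The canonical flow

### Construction

Let $\mathcal H$ be the space of mean-zero functions in $L^2(\mathbb T)$. Write $\mu\in\mathcal M_L$ as $L+\phi''$ with $\phi\in\mathcal H$. This identifies $\mathcal M_L$ with a closed convex subset of $\mathcal H$. The distance $\|\mu_1-\mu_2\|_{-2}:=\|\phi_1-\phi_2\|$ metrizes its weak-* topology.

The function $\phi'$ has mean zero and oscillation at most $L$. Also $\sum_{k\ne0}(2\pi k)^{-4}=1/720$. Hence

$$\|\phi'\|_\infty\le L,\qquad \|\phi\|\le L/\sqrt{720}.\tag{4}$$

If $\mu$ is admissible, then $w$ takes the value $L^{-3}$, since otherwise the mass of $\mu$ could not be $L$. The same Fourier sum then gives

$$\|w-L^{-3}\|_\infty\le 2\|z\|/\sqrt{720}.\tag{5}$$

Define

$$\Phi(\phi)=\sup_{0\le g\in C(\mathbb T)}\Big\{\tfrac32\int g^{2/3}dx-\int g\,d\mu\Big\}$$

on $\mathcal M_L$, and $\Phi=+\infty$ on the rest of $\mathcal H$. This functional is convex and lower semicontinuous. It is finite when $\mu\ge c\,dx$ for some $c>0$, so its domain is dense in $\mathcal M_L$.

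**Lemma 1.** The set $\partial\Phi(\phi)$ is nonempty exactly when $\mu$ is admissible. In that case $\Phi(\phi)=F$ and $\partial\Phi(\phi)=\{-z\}$.

*Proof.* Let $\mu$ be admissible. We have $\frac32g^{2/3}-g/u\le\frac12u^2$ and $\int w\,d\sigma=0$. So the supremum is attained at $g=w$ and equals $F$. Using $g=w$ in the supremum for any other measure gives $-z\in\partial\Phi(\phi)$.

Given $f\in\mathcal H$, let $w$ minimize the coercive, weakly lower semicontinuous functional

$$\tfrac12\|g''+f\|^2+L\int g-\tfrac32\int g^{2/3}$$

over $0\le g\in H^2(\mathbb T)$. Put $\phi=w''+f$. Variations $w+s\psi$ with smooth $\psi\ge0$ and $s\downarrow0$ give, by monotone convergence,

$$\int\phi\psi''+L\int\psi\ge\int w^{-1/3}\psi .$$

Thus $\mu=L+\phi''=w^{-1/3}dx+\sigma$ with $\sigma\ge0$. The variation $(1+s)w$ gives $\int w\,d\mu=\int w^{2/3}$, so $\int w\,d\sigma=0$. Hence $\mu$ is admissible and $\phi-z=f$.

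If now $\xi\in\partial\Phi(\phi_1)$, take $f=\phi_1+\xi$. Monotonicity of $\partial\Phi$ forces $\phi=\phi_1$ and $\xi=-z$. ∎

We use the following form of Brezis's theorem [4, Theorems 3.1 and 3.2]. Let $\Phi$ be proper, convex and lower semicontinuous on a Hilbert space, and minimized at $0$. Write $\partial^\circ\Phi$ for the subgradient of least norm. From each $\phi_0\in\overline{\operatorname{dom}\Phi}$ starts a continuous curve $\phi$ with these properties on $(0,\infty)$:

- $\phi$ and $\Phi(\phi)$ are locally Lipschitz, and $\phi(t)\in\operatorname{dom}\partial\Phi$ for every $t$;
- $\dot\phi=-\partial^\circ\Phi(\phi)$ and $\frac d{dt}\Phi(\phi)=-\|\dot\phi\|^2$ a.e.;
- $\|\partial^\circ\Phi(\phi(t))\|$ is nonincreasing and at most $\|\phi_0\|/t$.

If $\phi_0\in\operatorname{dom}\partial\Phi$, the Lipschitz and monotonicity statements hold on $[0,\infty)$.

By Lemma 1 this applies to our $\Phi$. It gives a canonical solution, admissible for all $t>0$, for which $E$ is nonincreasing and

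$$\dot\phi=z,\qquad \dot F=-6E,\qquad \|z(t)\|\le\frac{\|\phi(0)\|}{t}\le\frac{L}{\sqrt{720}\,t}.\tag{6}$$

For $a,b>0$ we have $(b^3-a^3)(1/b-1/a)\le-3(b-a)^2$. So, for admissible $\mu$ and continuous $b>0$,

$$(b^3-w)\Big(\frac{dx}b-d\mu\Big)\le-3(b-u)^2dx\quad\text{as measures.}\tag{7}$$

Likewise, any two admissible measures in $\mathcal M_L$ satisfy

$$\langle z_1-z_2,\phi_1-\phi_2\rangle=\int(w_1-w_2)\,d(\mu_1-\mu_2)\le-3\|u_1-u_2\|^2,\tag{8}$$

because the singular parts contribute $-\int w_1d\sigma_2-\int w_2d\sigma_1\le0$. Every canonical solution satisfies $\dot\phi=z$. Therefore

$$\|\mu_1(t)-\mu_2(t)\|_{-2}^2+6\int_0^t\|u_1-u_2\|^2ds\le\|\mu_1(0)-\mu_2(0)\|_{-2}^2.\tag{9}$$

This proves uniqueness, also for solutions defined only on a finite time interval. Canonical solutions are preserved by the scaling

$$\mu(t)\mapsto\lambda^{-1}\mu(\lambda^4t),\qquad u(t)\mapsto\lambda u(\lambda^4t).\tag{10}$$

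### Dissipation and its defect

**Lemma 2.** We have $w\in C((0,\infty);C^1)$ and $u_t\in L^2((s,\infty)\times\mathbb T)$ for $s>0$. Equation (1) holds on $\{u>0\}$. At almost every time $t$, $w(t)\in H^4_{\rm loc}(\{w(t)>0\})$, $D=\|u_t\|^2$, and the defect $\Theta:=-\dot E-D$ satisfies

$$\limsup_{\tau\downarrow0}\frac1{\tau^2}\int_t^{t+\tau}\|z(s)-z(t)\|^2ds\le3\Theta(t).\tag{11}$$

We call such times *regular*. In particular $\Theta\ge0$ a.e., and

$$\int_s^T(D+\Theta)\,dt\le E(s)-E(T).\tag{12}$$

If $\mu_0$ is admissible, the continuity and the integral bounds extend to time $0$.

*Proof.* Put $a=u(t)$ and $b=u(t+\tau)$. Add the identities

$$F(t+\tau)-F(t)=-\int_t^{t+\tau}\|z(s)\|^2ds,$$

$$\int w(t)\,d\big(\mu(t+\tau)-\mu(t)\big)=\int_t^{t+\tau}\langle z(t),z(s)\rangle\, ds .$$

Drop the term $\int w(t)\,d\sigma(t+\tau)\ge0$ and use $b^2-3a^2+2a^3/b=(b-a)^2(1+2a/b)$. The result is

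$$\int(b-a)^2\Big(1+\frac{2a}b\Big)dx+\int_t^{t+\tau}\|z(s)-z(t)\|^2ds\le6\int_t^{t+\tau}\big(E(t)-E(s)\big)ds.\tag{13}$$

In particular $\|u(t+\tau)-u(t)\|^2\le6\tau(E(t)-E(t+\tau))$. So $u$ is continuous in $L^2$, and

$$\int_s^\infty\|u(t+\tau)-u(t)\|^2dt\le6\tau^2E(s).$$

This gives $u_t\in L^2$. Since $w$ is locally bounded in $H^2$, it is continuous in $C^1$.

On the open set $\{u>0\}$, the equation for $\mu$ says $w''''=-u_t/u^2$, and this function is in $L^2_{\rm loc}$. Fubini's theorem gives the $H^4_{\rm loc}$ statement and $D=\|u_t\|^2$.

Now let $E$ and the $L^2$-valued map $u$ both be differentiable at $t$. Divide (13) by $\tau^2$. The right side tends to $-3\dot E(t)$. By Fatou's lemma along a.e. convergent subsequences, the first term has lower limit at least $3\|u_t\|^2$. This proves (11). Inequality (12) holds because $E$ is monotone. ∎

## 3. Two estimates on the second derivative

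The first estimate involves no time dependence. Regard functions on $\mathbb T$ as periodic functions on $\mathbb R$. Let $0\le w\in H^2(\mathbb T)\cap H^4_{\rm loc}(\{w>0\})$. Then $z=w''$ is $C^1$ on $\{w>0\}$, and $z=0$ a.e. on $\{w=0\}$. Write $D_I$ for the integral defining $D$, restricted to an interval $I$.

Suppose that $w>0$ and $z\ge B/2>0$ on $[y,q]$, and that $w'(y)\ge0$. Then $w(x)\ge B(x-y)^2/4$ on $[y,q]$. Taylor's formula and Cauchy–Schwarz give

$$\big|z(y)-z(q)+(q-y)z'(q)\big|=\Big|\int_y^q(x-y)z''\,dx\Big|\le\sqrt{3D_{(y,q)}}\,(B/4)^{-2/3}(q-y)^{1/6}.\tag{14}$$

The bound does not depend on how small $w(y)$ is. It uses the convergence of $\int_0^1 s^{2-2n}ds$ for $n=4/3$, which is the condition $n<3/2$.

**Lemma 3.** If $a<b$ are local minimum points of $w$, then

$$\|w''\|_{L^\infty(a,b)}\le32\,(b-a)^{1/10}D_{(a,b)}^{3/10}.$$

*Proof.* The argument does not use periodicity. Replacing $w$ by $\lambda w(a+\ell x)$ multiplies $z$ by $\lambda\ell^2$ and $D$ by $\lambda^{10/3}\ell^7$. It therefore suffices to prove $|z|\le32$ when $b-a=1$ and $D_{(a,b)}\le1$.

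*Step 1: $z\ge-3$.* Let $y_0\in(a,b)$ satisfy $w(y_0)>0$ and $z(y_0)<0$. Let $U$ be the component containing $y_0$ of

$$\{x\in(a,b):w(x)>0,\ z(x)<z(y_0)/2\}.$$

The function $w$ is $C^1$, and it is strictly concave on $U$. So no endpoint of $U$ is a local minimum point of $w$. Hence $\overline U\subset(a,b)\cap\{w>0\}$, and $z=z(y_0)/2$ at both endpoints.

Let $-B$ be the minimum of $z$ on $\overline U$. It is attained at an interior point $y$, where $z'(y)=0$. Let $\rho\le1$ be the distance from $y$ to the nearest point at which $z=-B/2$. After a reflection, that point is $y+\rho$.

On $[y-\rho,y+\rho]$ we have $w\ge0$ and $w''\le-B/2$. Thus

$$w(y+s)\ge\tfrac B4(\rho^2-s^2)\ge\tfrac B4\rho(\rho-s)\qquad(0\le s\le\rho).$$

By Cauchy–Schwarz,

$$\frac B2=\int_0^\rho(\rho-s)z''(y+s)\,ds\le\Big(\frac{B\rho}4\Big)^{-2/3}\rho^{5/6}\le\Big(\frac B4\Big)^{-2/3}.$$

So $B\le2^{7/5}<3$.

*Step 2: $z<32$.* Suppose that $y\in(a,b)$, $w(y)>0$ and $z(y)=B\ge32$. After a reflection, $w'(y)\ge0$. Since $w'(b)=0$, there is a first point $q=y+r\in(y,b)$ with $z(q)=B/2$. At this point $w(q)\ge Br^2/4$ and $w'(q)\ge Br/2$. The right side of (14) is less than $1$, so

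$$rz'(q)\le-B/4 .$$

By Step 1, $w'\ge Br/2-12r>0$ on $[q,\min(q+4r,b)]$. Hence $q+4r<b$, and $w\ge Br^2/4$ on $[q,q+4r]$. Taylor's formula now gives

$$z(q+4r)\le\frac B2-B+\Big(\frac{Br^2}4\Big)^{-2/3}\Big(\frac{64r^3}3\Big)^{1/2}\le-16+2 .$$

This contradicts Step 1. ∎

The second estimate shows that a jump of $z$ forces a positive defect.

**Lemma 4.** Let $t$ be a regular time of a canonical solution, and let $J>0$, $c\in\mathbb R$ and $r_0>0$. Suppose that $z(t)\le c$ a.e. on $(x_0-r_0,x_0)$ and $z(t)\ge c+J$ a.e. on $(x_0,x_0+r_0)$. Then $J^3\le96L\,\Theta(t)$.

*Proof.* For small $\tau$ put $r=J\tau/(4L)$ and $\chi=\operatorname{sign}(x-x_0)\mathbf 1_{\{|x-x_0|<r\}}$. By (4), the function $\phi(t+\tau)-\phi(t)$ is $2L$-Lipschitz. Using $\dot\phi=z$, we get

$$2Lr^2\ge\int\chi\,\big(\phi(t+\tau)-\phi(t)\big)dx\ge\tau rJ-\sqrt{2r\tau}\,\Big(\int_t^{t+\tau}\|z(s)-z(t)\|^2ds\Big)^{1/2}.$$

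Since $2Lr^2=\tau rJ/2$, the last integral is at least $\tau^2J^3/(32L)$. Now apply (11). ∎

## 4. Proof of Theorem A

**Part 1** follows from Lemma 2 and (6).

**Part 2.** At a regular time, apply Lemma 3 with $a$ a global minimum point of $w$ and $b=a+1$. This gives $\|z\|_\infty\le32D^{3/10}$. Then use (12).

**Part 3.** Suppose that $Z=\{u(t)=0\}$ is nonempty. Let $I_n$ be its complementary arcs, with lengths $\ell_n$. Put $p_n=\int_{I_n}dx/u$ and $e_n=\int_{I_n}z^2$.

Both $w$ and $w'$ vanish at the endpoints of $I_n$. So $w\le\ell_n^{3/2}e_n^{1/2}$ on $I_n$, which gives $\ell_n^3\le p_n^6e_n$. Hölder's inequality yields $\sum\ell_n^{3/7}<\infty$.

At a regular time, Lemma 3 gives $w\le32\ell_n^{21/10}D_{I_n}^{3/10}$ on $I_n$. Hence $\ell_n^3\le Cp_n^{10}D_{I_n}$, and $\sum\ell_n^{3/11}<\infty$.

We finish with the classical argument of [3]. Suppose $\sum\ell_n^d<\infty$ with $0<d<1$. Removing $I_1,\dots,I_N$ leaves finitely many closed arcs $A$ that cover $Z$. Since $Z$ is Lebesgue null, $\sum|A|^d\le\sum_{n>N}\ell_n^d\to0$. So $Z$ has zero $d$-dimensional Hausdorff measure.

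**Part 4.** By (10) we may take $L=1$. By (5) and (6), $\|w(t)-1\|_\infty\le1/(360t)$. So $w>0$ for $t>1/360$.

Locally in time, $w\in L^\infty H^2\cap H^1L^2$, so $w$ is Hölder continuous in $(t,x)$. On any time interval where it is positive, it is a strong solution of the locally uniformly parabolic equation $w_t+3w^{4/3}w''''=0$. Interior Schauder theory shows that it is smooth there.

For $t\ge1$ we have $\phi''=1/u-1$ and $\min w\le1$. The mean value theorem and Poincaré's inequality give

$$\frac12\frac d{dt}\|\phi\|^2=\int(w-1)(w^{-1/3}-1)\,dx\le-3(\min w)^{4/3}\|\phi''\|^2\le-48\pi^4(\min w)^{4/3}\|\phi\|^2 .$$

So $\|\phi\|$ decays exponentially, with absolute constants. Restarting (6) at time $t$ gives $\|z(t+1)\|\le\|\phi(t)\|$. By (5), the integral of $1-(\min w)^{4/3}$ over $(1,\infty)$ is therefore bounded by an absolute constant.

The differential inequality now gives $\|\phi(t)\|\le Ce^{-48\pi^4t}$. The same bound follows for $\|z\|$, and then for $\|w-1\|_{H^2}$. ∎

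## 5. Formation of facets

Weak-* closeness to a measure with atoms does not by itself produce atoms. We first construct an explicit solution with atoms. We then show that, at most times, nearby solutions have $w$ uniformly convex near those atoms. This prevents $dx/u$ from concentrating, so the mass must lie in $\sigma$.

### An explicit solution

The following separable solution is analogous to the self-similar solution of [1], with different boundary conditions.

**Lemma 5.** There is $W\in C^3([0,1])$, positive on $(0,1)$, such that

$$W''''=W^{-1/3}\text{ on }(0,1),\qquad W=W'=0\text{ at }0\text{ and }1,\qquad W''(0)=W''(1)>0.$$

*Proof.* Minimize $\frac12\int(g'')^2-\frac32\int g^{2/3}$ over $0\le g\in H_0^2(0,1)$. The functional is coercive and strictly convex. So the minimizer $W$ exists, is unique, and is symmetric about $1/2$.

As in Lemma 1, nonnegative variations give $W''''\ge W^{-1/3}$ in distributions. Hence $W''$ is strictly convex. It is orthogonal to affine functions, so it changes sign twice, with pattern $+,-,+$.

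By convexity, $W''$ is bounded below by a positive constant near each endpoint. Also $W$ is positive on the two outer intervals, and hence on the middle one, where it is concave. Thus $W\ge cx^2(1-x)^2$ for some $c>0$.

Two-sided interior variations now give $W''''=W^{-1/3}\in L^1(0,1)$. The remaining claims follow. ∎

Set $\kappa=\int_0^1W^{-1/3}dx$. Extend $W$ periodically and put $W_K(x)=K^{-3}W(Kx)$. This function is $C^2$ and piecewise $C^3$ on $\mathbb T$, and

$$W_K''''=W_K^{-1/3}-\kappa\sum_j\delta_{j/K}.\tag{15}$$

Let $\theta=(4t)^{1/4}$, so that $\dot\theta=\theta^{-3}$. By (15) and uniqueness, the canonical solution from $\bar\mu_0$ is given on $(0,T_*)$ by

$$\bar w=\theta^{-3}W_K,\qquad \bar\mu=\theta\,W_K^{-1/3}dx+\sum_j(m_j-\kappa\theta)\delta_{j/K}.$$

Testing (15) with $W_K$ gives $\|W_K''\|^2=\int W_K^{2/3}$. Hence this solution has no defect:

$$-\frac{d\bar E}{dt}=\theta^{-10}\int W_K^{2/3}dx=\|\bar u_t\|^2.\tag{16}$$

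### Proof of Theorem B

Let $\mu_0^k\to\bar\mu_0$ in $\mathcal M_L$. It suffices to prove the conclusion for all large $k$. Fix $[s,T]\subset(0,T_*)$ whose complement in $(0,T_*)$ has measure less than $\eta/2$.

**Step 1: the defect tends to zero.** By (9), $\mu^k\to\bar\mu$ uniformly in time. By (8) and (6), $u^k\to\bar u$ in $L^2(\mathbb T)$, locally uniformly for $t>0$. The uniform $H^2$ bound gives $w^k\to\bar w$ in $C^1(\mathbb T)$, again locally uniformly.

In particular $F^k\to\bar F$. By (6), the integrals of $E^k$ over compact subintervals of $(0,T_*)$ converge to those of $\bar E$. The functions $E^k$ are monotone and $\bar E$ is continuous. So $E^k\to\bar E$ pointwise on $(0,T_*)$.

By (12), $u_t^k\rightharpoonup\bar u_t$ in $L^2((s,T)\times\mathbb T)$. Then (12) and (16) give

$$\int_s^T\big(\|u_t^k-\bar u_t\|^2+\Theta^k\big)dt\le E^k(s)-E^k(T)-2\int_s^T\langle u^k_t,\bar u_t\rangle\, dt+\int_s^T\|\bar u_t\|^2dt\longrightarrow0 .$$

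Put $M=(1+\max_{[s,T]}\|\bar u_t\|)^2$. By Chebyshev's inequality there are $\epsilon_k\to0$ such that the sets

$$G_k=\{t\in[s,T]:\ t\text{ is regular for }\mu^k,\ D^k(t)\le M,\ \Theta^k(t)\le\epsilon_k\}$$

satisfy $|[s,T]\setminus G_k|\to0$.

We claim that, for large $k$, the conclusion of the theorem holds at every time in $G_k$. If not, pass to a subsequence along which it fails at times $t_k\in G_k$ with $t_k\to t$. From now on, quantities with index $k$ are evaluated at $t_k$, and barred quantities at $t$.

We have $\mu^k\to\bar\mu$ weakly-* and $w^k\to\bar w$ in $C^1$. Since $D^k\le M$, the functions $w^k$ are locally bounded in $H^4$ away from the points $j/K$. So they converge in $C^3_{\rm loc}$ there.

**Step 2: convexity up to the outermost critical points.** Consider one of the points $j/K$ and translate it to $0$. Put $A=\bar z(0)>0$. Choose $r\in(0,1/(2K))$ so small that $\bar z>A/2$ on $[-r,r]$ and

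$$\bar z(\pm r)-2r|\bar z'(\pm r)|>\frac{3A}4,\qquad \sqrt{3M}\,(A/4)^{-2/3}(2r)^{1/6}<\frac A4 .\tag{17}$$

For large $k$, the first inequality also holds for $z^k$, and $(w^k)'(-r)<0<(w^k)'(r)$. Let $x_-^k\le x_+^k$ be the smallest and largest critical points of $w^k$ in $[-r,r]$. Both tend to $0$.

On $(x_+^k,r]$ the function $w^k$ is strictly increasing, and hence positive. We claim that $z^k>A/2$ there. Otherwise, let $y$ be the largest point of this interval with $z^k(y)=A/2$. Applying (14) on $[y,r]$ with $B=A$, and using (17), gives $z^k(y)>3A/4-A/4$. This is a contradiction.

By reflection, $z^k>A/2$ on $[-r,x_-^k)$ as well.

**Step 3: the two critical points coincide.** Each of $x_\pm^k$ is either a zero of $w^k$, or a critical point at which $z^k$ is continuous and at least $A/2$. In both cases it is a local minimum point.

Suppose $x_-^k<x_+^k$ with $k$ large. By Lemma 3,

$$|z^k|\le32\,(x_+^k-x_-^k)^{1/10}M^{3/10}\le A/4\quad\text{a.e. on }(x_-^k,x_+^k).$$

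Lemma 4, applied at $x_+^k$, gives $(A/4)^3\le96L\epsilon_k$. This is false for large $k$. Hence $x_-^k=x_+^k=:x^k$, and

$$w^k(x)\ge\tfrac A4(x-x^k)^2\qquad\text{on }[-r,r].\tag{18}$$

**Step 4: the atoms.** Apply Steps 2 and 3 at each point $j/K$. We obtain points $x_j^k\to j/K$, which are the only possible zeros of $w^k$.

By (18), $1/u^k\le C|x-x_j^k|^{-2/3}$ near $j/K$. Away from these points, $1/u^k$ converges uniformly. So the functions $1/u^k$ are uniformly integrable, and $1/u^k\to1/\bar u$ in $L^1$. It follows that

$$\sigma^k=\mu^k-\frac{dx}{u^k}\ \overset{*}{\rightharpoonup}\ \sum_j\big(m_j-\kappa(4t)^{1/4}\big)\delta_{j/K}.$$

The measure $\sigma^k$ is carried by the points $x_j^k$. Therefore $\sigma^k(\{x_j^k\})\to m_j-\kappa(4t)^{1/4}>0$. In particular each $x_j^k$ is a zero for large $k$. So the conclusion holds at $t_k$ for large $k$, contrary to the choice of $t_k$. ∎

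### Proof of the Corollary

The measures $\bar\mu_0$ of Theorem B, with $K$ arbitrary, are dense in $\mathcal M_L$. Given one of them, choose $t_1\in(0,T_*)$ with $K\kappa(4t_1)^{1/4}<\eta L/2$. Apply Theorem B with a tolerance smaller than both $t_1$ and $\eta L/(2K)$. For every datum in the resulting neighbourhood,

$$\int\frac{dx}{u(t)}=L-\sum_js_j<\eta L$$

on a subset of $(0,t_1)$ of positive measure. The union of the interiors of these neighbourhoods is open and dense. This proves part 1.

For $u_0=1-a\cos2\pi x$ we have $L=(1-a^2)^{-1/2}$, and $dx/(Lu_0)\to\delta_0$ in $\mathcal M_1$ as $a\uparrow1$. Apply the preceding argument with $K=1$, and rescale by (10). A classical solution agrees with the canonical one as long as it is positive. So it reaches zero in finite time. ∎

## 6. Proof of Theorem C

Suppose that the canonical slope $u$ never vanishes, and let $\tilde u$ be any global weak solution with the same datum. It is continuous and initially positive. Suppose it has a first zero at time $T_0$. On $[0,T_0)$ we have $(1/\tilde u)_t=(\tilde u^3)''''$, so $dx/\tilde u$ is a canonical solution there. By (9), $\tilde u=u$ on $[0,T_0)$. Continuity gives $\tilde u(T_0)=u(T_0)>0$, a contradiction. So $\tilde u$ never vanishes, and (9) gives $\tilde u=u$.

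Now suppose that $u(t_0,x_0)=0$. For every $m\ge0$ the measure

$$\frac{dx}{u(t_0)}+m\delta_{x_0}$$

is admissible, with slope $u(t_0)$. Follow $u$ until time $t_0$, and then follow the slope of the canonical solution starting from this measure.

By Theorem A(1), both pieces are weak solutions. They agree at $t_0$, and their energy inequalities add. So the concatenation is a global weak solution. By Theorem A(4), it converges uniformly to

$$\Big(m+\int\frac{dx}{u(t_0)}\Big)^{-1}.$$

Since $\int dx/u(t_0)\le L$, these limits cover $(0,1/L]$. ∎

## 7. Proof of Theorem D

**Part 1.** Put $v_\varepsilon=1/u_\varepsilon+\varepsilon/(3u_\varepsilon^3)$. Equation (2) says that $\partial_tv_\varepsilon=(u_\varepsilon^3)''''$. By dominated convergence, $v_\varepsilon(0)\to1/u_0$ in $L^1$. In particular its mass $L_\varepsilon$ tends to $L$.

Let $\mu^\varepsilon$ be the canonical solution with datum $v_\varepsilon(0)\,dx$, and let $U_\varepsilon$ be its slope. By (7),

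$$\frac12\frac d{dt}\|v_\varepsilon-\mu^\varepsilon\|_{-2}^2=\int(u_\varepsilon^3-U_\varepsilon^3)(v_\varepsilon\, dx-d\mu^\varepsilon)\le-3\|u_\varepsilon-U_\varepsilon\|^2+\frac\varepsilon3 .$$

Hence $\int_0^T\|u_\varepsilon-U_\varepsilon\|^2dt\le\varepsilon T/9$.

Rescale $\mu^\varepsilon$ by (10) with $\lambda=L_\varepsilon/L\to1$, so that it has mass $L$. Then (9) shows that $U_\varepsilon\to u$ in $L^2((0,T)\times\mathbb T)$. This proves part 1.

**Part 2.** We use these standard properties of the cubic B-spline. It is even, nonnegative, supported in $[-2,2]$, and at least $1/3$ on $[-\frac12,\frac12]$. It satisfies

$$\int\beta=1,\qquad\sum_i\beta(y-i)=1,\qquad\sum_i(y-i)\beta(y-i)=0,$$

$$\beta''''=\delta_{-2}-4\delta_{-1}+6\delta_0-4\delta_1+\delta_2 .$$

Put $v_i=1/u_i$. Then (3) reads $\dot v=\Delta_h^2(v^{-3})$. We have $h\sum v_i=L$, and $\sum u_i^2$ is nonincreasing. So the solution of (3) is global and positive.

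Put $V_i=N\int\beta_i\,d\mu(t)$ and $\omega_i=w(t,ih)$. The formula for $\beta''''$ gives the exact identity $\dot V=\Delta_h^2\omega$. Also $V(0)=v(0)$ and $h\sum V_i=L$.

Define $\psi$ by $\Delta_h\psi=v-V$ and $\sum\psi_i=0$. Summation by parts gives

$$\frac12\frac d{dt}\,h\sum_i\psi_i^2=h\sum_i(u_i^3-\omega_i)(v_i-V_i)=\sum_i\int\beta_i\,(u_i^3-\omega_i)(v_i\,dx-d\mu).$$

Split $u_i^3-\omega_i=(u_i^3-w(x))+(w(x)-\omega_i)$. By (7), the first part contributes at most

$$-3\sum_i\int\beta_i(u_i-u)^2dx\le-\|u^N-u\|^2 .$$

For the second part we use Taylor's formula, centred at $ih$ in the first bound below and at $x$ in the second. The linear terms vanish by the properties of $\beta$, so

$$\Big|\int\beta_i(w-\omega_i)\,dx\Big|\le2h^3\|z\|_\infty,\qquad\Big|\sum_i\beta_i(x)\big(w(x)-\omega_i\big)\Big|\le2h^2\|z\|_\infty .$$

The second part therefore contributes at most $4Lh^2\|z\|_\infty$. Since $\psi(0)=0$, integration in time gives

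$$\int_0^\infty\|u^N-u\|^2dt\le\frac{4L}{N^2}\int_0^\infty\|z\|_\infty\,dt\le\frac{128L}{N^2}\sum_{n=0}^\infty E(n)^{3/10}.$$

The last step uses Theorem A(2) and Hölder's inequality on each interval $[n,n+1]$. The series converges by (H) and Theorem A(4). ∎

## References

1. H. Al Hajj Shehadeh, R. V. Kohn, J. Weare, *The evolution of a crystal surface: analysis of a one-dimensional step train connecting two facets in the ADL regime*, Physica D 240 (2011), 1771–1784.
2. A. L. Bertozzi, *Symmetric singularity formation in lubrication-type equations for interface motion*, SIAM J. Appl. Math. 56 (1996), 681–714.
3. A. S. Besicovitch, S. J. Taylor, *On the complementary intervals of a linear closed set of zero Lebesgue measure*, J. London Math. Soc. 29 (1954), 449–459.
4. H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
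5. Y. Gao, H. Ji, J.-G. Liu, T. P. Witelski, *A vicinal surface model for epitaxial growth with logarithmic free energy*, Discrete Contin. Dyn. Syst. B 23 (2018); arXiv:1705.02924.
6. Y. Gao, J.-G. Liu, J. Lu, *Weak solution of a continuum model for vicinal surface in the attachment-detachment-limited regime*, SIAM J. Math. Anal. 49 (2017); arXiv:1609.05853.
7. Y. Gao, J.-G. Liu, X. Y. Lu, X. Xu, *Maximal monotone operator theory and its applications to thin film equation in epitaxial growth on vicinal surface*, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1705.07033.
8. R. Granero-Belinchón, M. Magliocca, *Global existence and decay to equilibrium for some crystal surface models*, Discrete Contin. Dyn. Syst. 39 (2019), 2101–2131; arXiv:1804.09645.
9. J.-G. Liu, X. Xu, *Analytical validation of a continuum model for the evolution of a crystal surface in multiple space dimensions*, SIAM J. Math. Anal. 49 (2017); arXiv:1612.04269.
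10. *Finite-time rupture for the thin-film equation for $0<n<1$*, preprint (2026), arXiv:2612.11577.
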